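\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Lotka--Volterra systems with many stable equilibria]{Lotka--Volterra
systems on $n$ species with more than $2^{n-2}$ stable equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct competitive Lotka--Volterra systems on $n$ species with
$2^{n-2}+1$ stable equilibria. It follows that the maximal number of stable
equilibria has order exactly $2^n$ for Lotka--Volterra systems, for replicator
equations and for competitive threshold-linear networks.
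\end{abstract}

\maketitle

\section{Introduction}

Consider the following three families of differential equations in $n$
variables:
\begin{align}
\dot y_i&=y_i\bigl(r_i-(My)_i\bigr), & &y\in\R^n_{\geq0};\label{LV}\\
\dot p_i&=p_i\bigl((Ap)_i-p\cdot Ap\bigr), & &p\in\R^n_{\geq0},\quad
 p_1+\dots+p_n=1;\label{REP}\\
\dot y_i&=-y_i+\bigl[r_i+(Wy)_i\bigr]_+, & &y\in\R^n_{\geq0}.\label{TLN}
\end{align}
They are the Lotka--Volterra systems, the replicator equations and the
threshold-linear networks (see \cite{HS}, \cite{CGM1}). For each of them one
would like to know how many stable equilibria can coexist, and first of all the
exponential rate at which this number grows with $n$.

The classical examples have one stable equilibrium for each maximal clique of a
graph, and so give about $3^{n/3}\approx1.4422^n$ of them (\cite{MM},
\cite{CV}). For \eqref{REP} one does better by counting evolutionarily stable
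strategies. Broom, Cannings and Vickers obtained the rate $30^{1/9}$ in
\cite{BCV}, and Bomze, Schachinger and Ullrich obtained
$15120^{1/24}\approx1.4933$ in \cite{BSU}. We know of no larger published rate
for any of the three families. In the other direction, a network has at most
$2^{n-1}$ stable equilibria (\cite{CGM1}; see also \cite{CGM2}).

We prove that the rate is $2$ in all three cases. Let $L(n)$, $R(n)$ and $T(n)$
be the maximal numbers of stable equilibria of \eqref{LV}, \eqref{REP} and
\eqref{TLN}. Then for $n\geq3$ (Theorem \ref{main})
$$
2^{n-2}<L(n)\leq2^{n-1},\qquad 2^{n-3}<R(n)\leq2^{n-1},\qquad
2^{n-3}\leq T(n)\leq2^{n-1}.
$$
The upper bounds are easy and are included for completeness (section 2). The
lower bounds come from explicit systems, which are competitive in the cases
\eqref{LV} and \eqref{TLN} (section 3). We do not determine the exact maxima.
Our results concern dynamical stability, and they do not improve the bounds for
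the number of evolutionarily stable strategies.

The equilibria are produced by the triangular matrix that Murty \cite{Mu} used
to make pivoting methods take exponentially many steps. Von Stengel \cite{vS}
used Murty's example to obtain games of rank one with exponentially many Nash
equilibria, and the repeated folding of an interval which underlies it is
familiar from the study of deep neural networks \cite{Te}. The new point is
stability. We close the triangular system into a loop by means of one slowly
growing species. The characteristic equation then contains a Blaschke product,
and the stability of an equilibrium depends only on the parity of the number of
species present.

\smallskip

\noindent{\bf Notations and conventions.} We write $[t]_+=\max(t,0)$. The
support of a vector $y$ is $\{i: y_i\neq0\}$. For a set $S$ of indices, $y_S$
and $M_S$ are the corresponding subvector and principal submatrix, and
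$\det M_\emptyset=1$. A matrix is Hurwitz if all its eigenvalues have negative
real part. An equilibrium is \emph{stable} if the Jacobian matrix at it is
Hurwitz; in the case \eqref{TLN} we also require that no argument of
$[\,\cdot\,]_+$ vanish there. A stable equilibrium is asymptotically stable,
and it persists under small changes of the coefficients. The system \eqref{LV}
is \emph{competitive} if all entries of $r$ and $M$ are positive. The network
\eqref{TLN} is \emph{competitive} if $r_i>0$, $W_{ii}=0$ and $W_{ij}<0$ for
$i\neq j$.

\section{Generalities for the stable equilibria of the three families}

For a system \eqref{LV} set $g(y)=r-My$. Let $y$ be an equilibrium with support
$S$, so that $g(y)_S=0$. For $j\notin S$ the $j$-th row of the Jacobian matrix
has $g_j(y)$ on the diagonal and zeros elsewhere. Hence $y$ is stable if and
only if
\begin{equation}\label{crit}
g_j(y)<0\ \text{ for all }j\notin S\qquad\text{and}\qquad
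-\diag(y_S)M_S\ \text{ is Hurwitz}.
\end{equation}

For a network \eqref{TLN} set $M=I-W$ and define $g$ in the same way. At an
equilibrium with support $S$ we have again $g(y)_S=0$, and for $j\notin S$ the
$j$-th argument of $[\,\cdot\,]_+$ equals $g_j(y)$. Thus stability is expressed
by \eqref{crit} with the factor $\diag(y_S)$ omitted.

For \eqref{REP} we use Hofbauer's change of variables \cite{Ho}. Fix an index
$k$. On the part of the simplex where $p_k>0$, the coordinates $y_i=p_i/p_k$,
$i\neq k$, satisfy
\begin{equation}\label{hof}
\dot y_i=p_k\,y_i\Bigl(A_{ik}-A_{kk}+\sum_{j\neq k}(A_{ij}-A_{kj})y_j\Bigr).
\end{equation}
The positive factor $p_k$ affects neither the equilibria nor their stability.
Without it, \eqref{hof} is a Lotka--Volterra system on $n-1$ species. Every such
system arises in this way from a matrix $A$ whose $k$-th row is zero.

\begin{proposition}\label{gen}
For each of the equations \eqref{LV}, \eqref{REP} and \eqref{TLN}:
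\begin{enumerate}[i)]
\item a stable equilibrium is determined by its support;
\item the supports of two stable equilibria never differ in exactly one index;
\item there are at most $2^{n-1}$ stable equilibria.
\end{enumerate}
Moreover $R(n)\geq L(n-1)$.
\end{proposition}

\begin{proof}
Consider first \eqref{LV} and \eqref{TLN}. If $y$ is stable with support $S$,
then $\det M_S>0$ by \eqref{crit}. Since $M_Sy_S=r_S$, this gives i). Suppose
that $y'$ is also stable, with support $S'=S\cup\{j\}$ and $j\notin S$. Then
$$
M_{S'}(y'-y)_{S'}=g(y)_{S'}-g(y')_{S'}=g_j(y)\,e_j,
$$
where $e_j$ is the $j$-th coordinate vector. By Cramer's rule
$y'_j=g_j(y)\det M_S/\det M_{S'}<0$, which is absurd. This proves ii).

For \eqref{REP} the supports are not empty. So two supports which are equal, or
differ in one index, have an index $k$ in common, and \eqref{hof} reduces i)
and ii) to the case of \eqref{LV}.

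To obtain iii), divide the subsets of $\{1,\dots,n\}$ into the $2^{n-1}$ pairs
$\{S,S\cup\{n\}\}$ with $n\notin S$. The last assertion follows from
\eqref{hof}.
\end{proof}

\begin{remark}\label{sperner}
{\rm If $M$ is symmetric, then \eqref{crit} forces $M_S$ to be positive
definite. Two stable equilibria $y,y'$ with supports $S\subsetneq S'$ would
then give
$$
0<(y'-y)\cdot M(y'-y)=\sum_{j\in S'\setminus S}y'_j\,g_j(y)<0 .
$$
So the supports form an antichain, and by Sperner's theorem there are at most
$\binom n{\lfloor n/2\rfloor}=O(2^n/\sqrt n)$ of them. The same bound holds for
evolutionarily stable strategies (see \cite{BCV}). To reach the order $2^n$ we
therefore need stable equilibria with nested supports.}
\end{remark}

\section{Foldings and stable equilibria}

Fix an integer $m\geq1$ and set
$$
N=2^{m+1},\qquad a_j=N-2^{m+1-j}\quad(0\leq j\leq m),\qquad
\varepsilon=\frac1{2mN}.
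$$
The $a_j$ are even integers, $a_0=0$, $a_m=N-2$, and $a_j$ is the midpoint of
the interval $[a_{j-1},N]$.

\begin{construction}\label{cons}
Take $m+1$ species $z,x_1,\dots,x_m$, write
$$
s_0=z,\qquad s_j=z+2(x_1+\dots+x_j)\quad(1\leq j\leq m),
$$
and consider the Lotka--Volterra system
\begin{equation}\label{sys}
\begin{aligned}
\dot z&=\varepsilon z\,(N-1-s_m),\\
\dot x_j&=x_j\,(a_j-s_{j-1}-x_j),\qquad 1\leq j\leq m.
\end{aligned}
\end{equation}
\end{construction}

If $z$ is held fixed, the other equations form a triangular system with the
equilibrium $x_j=[a_j-s_{j-1}]_+$. There $s_j=a_j+|s_{j-1}-a_j|$, so that the
$j$-th species folds the interval $[a_{j-1},N]$ onto its upper half. Undoing
these foldings in all possible ways gives an equilibrium for every set of
species that contains $z$.

\begin{proposition}\label{equil}
For every $S\subset\{1,\dots,m\}$ there is a point $P_S=(z,x_1,\dots,x_m)$ with
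integer coordinates such that:
\begin{enumerate}[i)]
\item $0<z<N$ and $s_m=N-1$;
\item $x_j=a_j-s_{j-1}\geq1$ for $j\in S$;
\item $x_j=0$ and $a_j-s_{j-1}\leq-1$ for $j\notin S$.
\end{enumerate}
In particular $P_S$ is an equilibrium of \eqref{sys}.
\end{proposition}

\begin{proof}
Define numbers $t_m,t_{m-1},\dots,t_0$ by $t_m=N-1$ and
$$
t_{j-1}=2a_j-t_j\ \text{ if }j\in S,\qquad
t_{j-1}=t_j\ \text{ if }j\notin S .
$$
The reflection in $a_j$ maps $(a_j,N)$ onto $(a_{j-1},a_j)$. By descending
induction, each $t_j$ is therefore an integer with $a_j<t_j<N$. Put $z=t_0$ and
$x_j=(t_j-t_{j-1})/2$, so that $s_j=t_j$ for all $j$. Then i) holds. For
$j\in S$ we get $x_j=a_j-t_{j-1}=t_j-a_j\geq1$. For $j\notin S$ we get $x_j=0$
and $a_j-t_{j-1}=a_j-t_j\leq-1$.
\end{proof}

The stability of these points will follow from the next estimate.

\begin{lemma}\label{blaschke}
Let $k\leq m$ be even, let $c_1,\dots,c_k\geq1$ be real numbers, and let
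$0<\delta<1/(2m)$. If $\lambda$ and $h$ are complex numbers with
$\re\lambda\geq0$, $\re h\geq0$ and $|h|\geq|\lambda|$, then
$$
h+\delta\prod_{i=1}^k\frac{\lambda-c_i}{\lambda+c_i}\neq0 .
$$
\end{lemma}

\begin{proof}
Since $k$ is even, the product equals $B=b_1\cdots b_k$, where
$b_i=(c_i-\lambda)/(c_i+\lambda)$. From $\re\lambda\geq0$ and $c_i\geq1$ we get
$$
|b_i|\leq1,\qquad |b_i-1|=\frac{2|\lambda|}{|c_i+\lambda|}\leq2|\lambda| .
$$
Suppose that $h=-\delta B$. Then $|\lambda|\leq|h|\leq\delta$, and
$$
|B-1|\leq\sum_{i=1}^k|b_i-1|\leq2m\delta<1 .
$$
Hence $\re B>0$ and $\re h<0$, a contradiction.
\end{proof}

\begin{proposition}\label{stab}
For the system \eqref{sys}:
\begin{enumerate}[i)]
\item $P_S$ is stable if and only if $|S|$ is even;
\item the point $Q$ with $x_1=N/2$ and all other coordinates zero is a stable
equilibrium.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{equil} iii), the first condition of \eqref{crit} holds at
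$P_S$. It remains to study the block $J$ of the Jacobian matrix that
corresponds to $z$ and to the $x_j$ with $j\in S$.

Take a vector with coordinates $\zeta$ and $\xi_j$, $j\in S$. Put $\xi_j=0$ for
$j\notin S$, and set $\sigma_0=\zeta$ and $\sigma_j=\sigma_{j-1}+2\xi_j$. The
equations for an eigenvector of $J$ with eigenvalue $\lambda$ are
\begin{equation}\label{eig}
\lambda\zeta=-\varepsilon z\,\sigma_m,\qquad
(\lambda+x_j)\,\xi_j=-x_j\,\sigma_{j-1}\quad(j\in S).
\end{equation}
Assume $\re\lambda\geq0$. The second group of equations determines the $\xi_j$
as multiples of $\zeta$, and it gives
$$
\sigma_j=\frac{\lambda-x_j}{\lambda+x_j}\,\sigma_{j-1}\qquad(j\in S).
$$
So \eqref{eig} has a nonzero solution if and only if
\begin{equation}\label{char}
\lambda+\varepsilon z\prod_{j\in S}\frac{\lambda-x_j}{\lambda+x_j}=0 .
\end{equation}
We have $0<\varepsilon z<\varepsilon N=1/(2m)$ and $x_j\geq1$ for $j\in S$. If
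$|S|$ is even, Lemma \ref{blaschke} with $h=\lambda$ shows that \eqref{char} is
impossible, and so $J$ is Hurwitz. If $|S|$ is odd, the left side of
\eqref{char} is negative at $\lambda=0$ and positive for large real $\lambda$,
and so $J$ has a positive eigenvalue. This proves i).

At $Q$ we have $x_1=a_1$, $s_0=0$ and $s_j=N$ for $j\geq1$. So $Q$ is an
equilibrium, and the growth rates of the absent species are $-\varepsilon$ for
$z$ and $a_j-N<0$ for $x_j$, $j\geq2$. The remaining eigenvalue is $-N/2$.
\end{proof}

In a network \eqref{TLN} all the variables have the same time constant, and a
competitive network has no diagonal weights. We can nevertheless imitate the
slow species by two units whose mutual inhibition is almost balanced.

\begin{proposition}\label{net}
The network on the $m+2$ variables $z,w,x_1,\dots,x_m$ given by
\begin{equation}\label{network}
\begin{aligned}
\dot z&=-z+\bigl[N-\varepsilon-(1-\varepsilon)w
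        -2\varepsilon(x_1+\dots+x_m)\bigr]_+,\\
\dot w&=-w+[N-z]_+,\\
\dot x_j&=-x_j+[a_j-s_{j-1}]_+,\qquad1\leq j\leq m,
\end{aligned}
\end{equation}
has at least $2^{m-1}$ stable equilibria.
\end{proposition}

\begin{proof}
Let $|S|$ be even, and complete $P_S$ by $w=N-z>0$. The argument of the first
bracket is then
$$
z+\varepsilon(N-1-s_m)=z>0 .
$$
By Proposition \ref{equil} we have an equilibrium at which no argument of
$[\,\cdot\,]_+$ vanishes, and the first condition of \eqref{crit} holds.

Suppose that the block of the Jacobian matrix corresponding to the support has
an eigenvalue $\lambda$ with $\re\lambda\geq0$. Let $\zeta$, $\omega$, $\xi_j$
be the coordinates of an eigenvector, and define $\sigma_j$ as before. Then
\begin{align*}
(\lambda+1)\zeta&=-(1-\varepsilon)\omega-\varepsilon(\sigma_m-\zeta),\\
(\lambda+1)\omega&=-\zeta,\\
(\lambda+1)\xi_j&=-\sigma_{j-1}\qquad(j\in S).
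\end{align*}
The last two lines show that $\zeta\neq0$ and that
$\sigma_m=\bigl(\frac{\lambda-1}{\lambda+1}\bigr)^{|S|}\zeta$. The first line
becomes
$$
h+\varepsilon\Bigl(\frac{\lambda-1}{\lambda+1}\Bigr)^{|S|}=0,
\qquad\text{where}\quad
h=\lambda+(1-\varepsilon)\frac{\lambda}{\lambda+1}
 =\lambda\,\frac{\lambda+2-\varepsilon}{\lambda+1}.
$$
The first expression for $h$ gives $\re h\geq0$, and the second gives
$|h|\geq|\lambda|$. This contradicts Lemma \ref{blaschke}. So each of the
$2^{m-1}$ sets $S$ of even cardinality gives a stable equilibrium.
\end{proof}

We can now prove the bounds announced in the introduction.

\begin{theorem}\label{main}
Let $n\geq3$. Then:
\begin{enumerate}[i)]
\item $2^{n-2}+1\leq L(n)\leq2^{n-1}$, and the lower bound holds already for
competitive systems;
\item $2^{n-3}+1\leq R(n)\leq2^{n-1}$;
\item $2^{n-3}\leq T(n)\leq2^{n-1}$, and the lower bound holds already for
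competitive networks with $r_1=\dots=r_n=1$.
\end{enumerate}
In particular $L(n)^{1/n}$, $R(n)^{1/n}$ and $T(n)^{1/n}$ all tend to $2$.
\end{theorem}

\begin{proof}
The upper bounds are in Proposition \ref{gen}. By Proposition \ref{stab}, for
every $m\geq1$ the system \eqref{sys} on $m+1$ species has at least $2^{m-1}+1$
stable equilibria. Its vector $r$ is positive and its matrix $M$ is
nonnegative. Replacing the zero entries of $M$ by a sufficiently small positive
number makes the system competitive and preserves these stable equilibria.
Taking $m=n-1$ we obtain i). Taking $m=n-2$ and using $R(n)\geq L(n-1)$ we
obtain ii).

For iii), take the network \eqref{network} with $m=n-2$. Its inputs $r_i$ are
positive, and its matrix $W$ is nonpositive with zero diagonal. Replace the
zero entries off the diagonal by a negative number sufficiently close to zero.
The result is competitive and still has $2^{n-3}$ stable equilibria. Finally,
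in the variables $y_i/r_i$ the network has weights $W_{ij}r_j/r_i$ and all its
inputs are equal to $1$.
\end{proof}

\vskip2mm

\noindent{\bf Examples.}

\vskip1mm

1) For three species, \eqref{sys} reads
$$
\dot z=\tfrac1{32}z(7-z-2x_1-2x_2),\quad \dot x_1=x_1(4-z-x_1),\quad
\dot x_2=x_2(6-z-2x_1-x_2).
$$
The points $(7,0,0)$, $(3,1,1)$ and $(0,4,0)$ are stable.

\vskip2mm

2) For five species we have $N=32$, $(a_1,\dots,a_4)=(16,24,28,30)$ and
$\varepsilon=1/256$. The nine stable equilibria given by Proposition \ref{stab}
are the columns of the following table.
$$
\begin{array}{c|ccccccccc}
z  &0 &3 &7&11&15&19&23&27&31\\ \hline
x_1&16&13&9&5 &1 &0 &0 &0 &0\\
x_2&0 &0 &0&3 &7 &5 &1 &0 &0\\
x_3&0 &0 &3&1 &0 &0 &3 &1 &0\\
x_4&0 &1 &0&1 &0 &1 &0 &1 &0
\end{array}
$$

\vskip2mm

3) For ten species we obtain $257$ stable equilibria. By Remark \ref{sperner},
a system with symmetric matrix has at most $\binom{10}5=252$.

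\vskip3mm

\noindent{\bf Remark.} Nested supports are essential to the construction, and
they cannot occur for evolutionarily stable strategies. Whether the maximal
number of those also grows at the rate $2$ is not decided here.

\end{document}
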